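\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wt}{\widetilde}

\title[Tails of the largest eigenvalue of Wigner matrices]{Tail estimates for the largest eigenvalue of Wigner matrices\\ in the whole moderate deviation regime}
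\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the tails of the largest eigenvalue of a Wigner matrix, at distance $xN^{-2/3}$ from the spectral edge, with those of the Gaussian ensemble of the same symmetry class. For sub-Gaussian entries, the ratio of the right tails tends to one for all $x=o(N^{2/3})$, the ratio of the left tails tends to one for $x=o(N^{1/6})$, and the left tail is at most $\exp(-(\beta/24-o(1))x^3)$ for all $1\ll x\ll N^{2/3}$. If only the moments of the entries are bounded, the left-tail ratio still tends to one up to $x=N^{1/6-\omega}$, and the exponent $1/6$ is optimal. Earlier estimates with the sharp constants required $x$ to be at most a power of $\log N$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\lambda_N$ be the largest eigenvalue of an $N\times N$ Wigner matrix and put $\xi_N:=N^{2/3}(\lambda_N-2)$. The law of $\xi_N$ converges to the Tracy--Widom distribution \cite{TW94,TW96,EYY12}, whose right and left tails decay roughly like $e^{-2\beta x^{3/2}/3}$ and $e^{-\beta x^3/24}$. Here $\beta=1$ for real symmetric and $\beta=2$ for complex Hermitian matrices. At $x$ of order $N^{2/3}$ one enters the large deviation regime, where the law of the entries can matter. How far into the range between these two scales does universality persist? We show that in the right tail it persists throughout, at the level of the probabilities themselves and not just their logarithms. In the left tail we obtain the Tracy--Widom upper bound throughout this range.

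We begin with the Gaussian case. We write $\P^G$, $\E^G$ for the GOE or GUE, normalized so that the eigenvalue density is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta e^{-\beta N\sum_j\lambda_j^2/4}$. Ledoux and Rider \cite[Theorem 4]{LR10} proved that
\begin{equation}\label{LR}
\P^G(\xi_N>x)\ge C^{-1}e^{-Cx^{3/2}},\qquad \P^G(\xi_N\le-x)\ge C^{-1}e^{-Cx^3},\qquad 0\le x\le cN^{2/3},
\end{equation}
along with upper bounds of the same form. The sharp constants in the exponents were obtained in \cite{BBBK}, in various polynomial ranges. For the GUE, \cite[Theorem 1.1]{EKS16} gives, uniformly in $E=2+xN^{-2/3}\in(2,3]$,
\begin{equation}\label{EKS}
\P^{\rm GUE}(\xi_N>x)=\frac{\exp\big(-N\int_2^E\sqrt{y^2-4}\,\dd y\big)}{2\pi N(E^2-4)^{3/2}}\big(1+O(x^{-3/2})\big).
\end{equation}
The following further Gaussian facts are proved in the Appendix.

\begin{lemma}\label{gauss}
{\rm (i)} For $1\le x\le N^{2/3}$,
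\[
\P^G(\xi_N>x)\le Cx^{-\frac{3\beta}4}e^{-\frac{2\beta}3x^{3/2}},\qquad
\P^G(\xi_N\le-x)\le \exp\Big(-\frac\beta{24}x^3\big(1-xN^{-2/3}\big)\Big).
\]
{\rm (ii)} Let $1\le x\le cN^{2/3}$, and let $(E,P,\Lambda)$ be either of the triples
\[
\big(2+xN^{-2/3},\ \P^G(\xi_N>x),\ CN^{2/3}x^{1/2}\big),\qquad \big(2-xN^{-2/3},\ \P^G(\xi_N\le-x),\ CN^{2/3}x^{2}\big),
\]
with $C$ a large constant. If $0<\eta\le1/(2\Lambda)$, then $\E^Ge^{-|\lambda_N-E|/\eta}\le4\Lambda\eta P$.
\end{lemma}

For Wigner matrices with bounded moments, Erd\H os and Xu \cite{EX23} proved the first bound in (i) for $x\le M(\log N)^{2/3}$, and a bound $Ce^{-cx^3}$ on the left tail for $x\le M(\log N)^{1/3}$. Bao, Cipolloni, Erd\H os, Henheik and Kolupaiev \cite[Proposition 2.1]{BCEHK} used the same method to obtain two-sided bounds, in the same ranges, with exponents $\frac{2\beta}3(1\pm\varepsilon)x^{3/2}$ and $\frac\beta{24}(1\pm\varepsilon)x^3$. For larger $x$, Feldheim and Sodin \cite{FS10} bounded the right tail by $Ce^{-cx^{3/2}}$ for symmetric sub-Gaussian entries. At the scale $x\sim N^{2/3}$ there are large deviation principles for the right tail \cite{A16,GH20,AGH21,CDG}. For bounded $x$, Schnelli and Xu \cite{SX22} proved convergence to the Tracy--Widom law at the rate $N^{-1/3+\omega}$.

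\subsection{Main results}
A \emph{Wigner matrix} is a real symmetric or complex Hermitian matrix $H$ with entries $h_{ij}=X_{ij}/\sqrt N$ that are independent up to symmetry and satisfy
\begin{equation}\label{wigner}
\E X_{ij}=0\quad(i\le j),\qquad \E|X_{ij}|^2=1\quad (i<j),\qquad \E X_{ij}^2=0\quad(i<j,\ \beta=2).
\end{equation}
The laws of the entries may depend on $i,j$ and $N$. We consider either the moment condition of \cite{EX23},
\begin{equation}\label{mom}
\max_{i,j}\E|X_{ij}|^p\le m_p\qquad\text{for all }p\in\mathbb N,
\end{equation}
or, for some $\alpha\in(0,2]$ and $K>0$, the stronger condition
\begin{equation}\label{tailcond}
\max_{i,j}\E\exp\big(|X_{ij}/K|^\alpha\big)\le2.
\end{equation}
All statements are for sufficiently large $N$.

\begin{theorem}\label{main}
Assume \eqref{tailcond} with $\alpha=2$. With $c>0$ and the implicit constants depending only on $K$,
\begin{align}
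\P(\xi_N>x)&=\P^G(\xi_N>x)\big(1+O(x^{1/2}N^{-1/3})\big),&&1\le x\le cN^{2/3},\label{right}\\
\P(\xi_N\le-x)&=\P^G(\xi_N\le-x)\big(1+O(x^2N^{-1/3})\big),&&1\le x\le cN^{1/6}.\label{left}
\end{align}
\end{theorem}

\begin{theorem}\label{heavy}
Assume \eqref{mom} and fix $\omega,M>0$. Then
\begin{align}
\P(\xi_N>x)&=\P^G(\xi_N>x)\big(1+O(x^{1/2}N^{-1/3+\omega})\big),&&1\le x\le M(\log N)^{2/3},\label{right2}\\
\P(\xi_N\le-x)&=\P^G(\xi_N\le-x)\big(1+O(x^2N^{-1/3+\omega})\big),&&1\le x\le N^{1/6-\omega}.\label{left2}
\end{align}
If \eqref{tailcond} holds with $\alpha\in(0,2)$, then \eqref{right2} holds for $1\le x\le cN^{\alpha/3}$, where $c=c(\alpha,K)>0$.
\end{theorem}

By Lemma \ref{gauss}(i), in the respective ranges of these two theorems we have
\begin{equation}\label{explicit}
\P(\xi_N>x)\le Cx^{-\frac{3\beta}4}e^{-\frac{2\beta}3x^{3/2}},\qquad \P(\xi_N\le-x)\le Ce^{-\frac\beta{24}x^3}.
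\end{equation}
For sub-Gaussian entries and $1\ll x\ll N^{2/3}$ it also follows that $\log\P(\xi_N>x)\sim-\frac{2\beta}3x^{3/2}$, using the Gaussian lower bound in \cite[Theorem 1.3]{BBBK}. When $\beta=2$, formula \eqref{EKS} gives the exact asymptotics in this entire range. Our last theorem extends the left-tail bound to the same range.

\begin{theorem}\label{deep}
Assume \eqref{tailcond} with $\alpha=2$. For each $\varepsilon>0$ there is $c_\varepsilon=c_\varepsilon(K)>0$ such that
\[
\P(\xi_N\le-x)\le C\exp\Big(-\Big(\frac\beta{24}-\varepsilon\Big)x^3\Big),\qquad1\le x\le c_\varepsilon N^{2/3}.
\]
\end{theorem}

\begin{remark}[Optimality of the ranges]
Since $\lambda_N\ge h_{11}$, one entry can destroy the right-tail estimate. Let $X_{11}=\pm4\sqrt N$ with probability $q$ each, and $X_{11}=0$ otherwise. Then $\P(\xi_N>x)\ge q$ for $x\le N^{2/3}$. Condition \eqref{tailcond} allows $q=e^{-CN^{\alpha/2}}$, and \eqref{mom} allows any $q$ that decays faster than every power of $N$. Hence none of the three right-tail ranges can be enlarged by an unbounded factor.

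For the left tail, take Gaussian off-diagonal entries. Let $X_{ii}=\pm N^2$ with probability $e^{-(\log N)^2}$ each, and $X_{ii}=0$ otherwise, so that \eqref{mom} holds. Let $t=xN^{-2/3}\in[N^{-1/2},1/10]$, and condition the first $\lceil2tN\rceil$ diagonal entries to be negative. By the Schur complement formula, $\lambda_N$ is then typically within $O(1/N)$ of the largest eigenvalue of the remaining minor, which is close to $2\sqrt{1-2t}\le2-2t$. Thus $\P(\xi_N\le-x)\ge\exp(-CxN^{1/3}(\log N)^2)$. So under \eqref{mom} even the order $x^3$ of the exponent fails when $x\gg N^{1/6}\log N$. In particular the exponent $1/6$ in \eqref{left2} is optimal, and Theorem \ref{deep} needs a tail assumption.
\end{remark}

We do not prove a lower bound matching Theorem \ref{deep} for $x\gg N^{1/6}$. The relative errors in Theorem \ref{main} are those that a shift of the edge by $1/N$ would produce. We expect them to be optimal, but do not prove this.

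Theorems \ref{main} and \ref{heavy} follow from a comparison of the two distribution functions at the scale $1/N$, Theorem \ref{comparison} below. From \cite{EX23} we take the strategy of keeping the small probability as a factor in every term of a Green function comparison and then using a Gronwall argument. The range in \cite{EX23} is limited by the exceptional event of the local law. We avoid this limitation by proving a local law under the measure tilted by the rare event. The point is that the tilt costs only an exponential moment of one row, with a small exponent that the Hanson--Wright inequality can absorb. Theorem \ref{deep} is proved differently, from an approximate loop equation under a second tilted measure.

Several other ingredients are borrowed. The soft maximum appears in Chatterjee's form of the Lindeberg method \cite{C05}, and the Bernoulli interpolation in \cite{KY17}. Our sign flip is a version of the gain from unmatched indices in \cite{SX22}. Working with real spectral parameters above the spectrum is in the spirit of the barrier method \cite{BSS12}. For loop equations see \cite{J98,BEMN11}, and see \cite{BH26} for their recent use in universality.

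\emph{Notation.} We write $R(z)=(z-H)^{-1}$ and $s(z)=N^{-1}\Tr R(z)$. For $S\subset\{1,\dots,N\}$, let $H^{(S)}$ be the minor with the indices in $S$ removed. Let $\lambda^{(S)}$ be its largest eigenvalue, $R^{(S)}(z)=(z-H^{(S)})^{-1}$ and $s^{(S)}=N^{-1}\Tr R^{(S)}$. With $Y_S=(h_{aj})_{a\notin S,j\in S}$, the Schur complement formula reads
\[
R_{SS}(z)=(z-Q_S(z))^{-1},\qquad Q_S(z):=H_{SS}+Y_S^*R^{(S)}(z)Y_S .
\]
We write $i$ for $S=\{i\}$. We use the Hanson--Wright inequality \cite{RV13}, whose proof also applies to complex coordinates: if $X$ has independent centered coordinates with $\E e^{|X_a/K|^2}\le2$, then
\begin{equation}\label{HW}
\P\big(|X^*AX-\E X^*AX|>u\big)\le C\exp\Big(-c\min\Big\{\frac{u^2}{K^4\|A\|_{\HS}^2},\frac u{K^2\|A\|}\Big\}\Big).
\end{equation}
The positive constants $c,C$ may change from line to line.

\section{Proof of Theorems \ref{main} and \ref{heavy}}

To prepare for a truncation, we allow the sub-Gaussian norm to grow with $N$. In this section
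\[
3\le K\le N^{1/10},\qquad n:=N/K^4,\qquad\epsilon:=1/100.
\]
Let $\mathcal C$ be the class of Wigner matrices that satisfy $\E|X_{ij}|^8\le m_8$ and \eqref{tailcond} with $\alpha=2$, except that up to two off-diagonal entries may have any variance in $[0,1]$. We take $m_8$ large enough that $\mathcal C$ contains the Gaussian ensemble. In Sections 2.1--2.3 all constants depend only on $m_8$.

\subsection{Local law above the spectrum}
For $S\ne\emptyset$, let $\Xi_S$ be the least $\ell\ge1$ such that
\[
\big\|Y_S^*R^{(S)}(z)Y_S-s^{(S)}(z)\big\|\le\epsilon\big(1+s^{(S)}(z)\big)\qquad\text{for all real }z\ge\lambda^{(S)}+\ell/n .
\]
Put $\bar\Xi=N^{-1}\sum_i\Xi_i$ and $\ell_S=\Xi_S+\bar\Xi/\epsilon$. With $g(y)=1/\max(2+\epsilon-y,\epsilon)$, define the events
\[
\cG=\Big\{2-\epsilon\le\lambda_N\le2+3\epsilon,\ \ \tfrac1N\Tr g(H)\le1+\epsilon,\ \ \max_i|h_{ii}|\le\epsilon\Big\},\qquad
\cG_S=\cG\cap\{\|H_{SS}\|\le\epsilon\}.
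\]

\begin{lemma}\label{local}
There are $c_0,c_1>0$ such that the following hold for $H\in\mathcal C$ and $1\le|S|\le c_0n$.
\begin{itemize}
\item[(i)] $\E[e^{c_1\Xi_S}\mid H^{(S)}]\le C^{|S|}$.
\item[(ii)] On $\cG_S$ we have $\lambda_N-\lambda^{(S)}\le4\ell_S/n$, and at $z=\lambda_N+\ell_S/n$ we have $s(z)\le3/2$ and $\|R_{SS}(z)\|\le4$.
\item[(iii)] With probability at least $1-Ce^{-cn}$, either $\cG_S$ holds or $\lambda^{(S)}>2+2\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Condition on $H^{(S)}$ and let $z=\lambda^{(S)}+y$. Then $\|R^{(S)}\|\le1/y$ and $\|R^{(S)}\|_{\HS}^2\le Ns^{(S)}/y$. For a unit vector $v$, the vector $\sqrt NY_Sv$ has independent centered coordinates of sub-Gaussian norm at most $CK$, and $|\E\,v^*Y_S^*R^{(S)}Y_Sv-s^{(S)}|\le2/(Ny)$. Apply \eqref{HW} to the vectors of a $1/4$-net of the unit sphere. For $ny\ge C$ this shows that the inequality defining $\Xi_S$ holds at $z$, with $\epsilon/4$ in place of $\epsilon$, outside an event of probability $C^{|S|}e^{-cny}$. Now take a union bound over $y=(1+\epsilon/10)^j\ell/n$, $j\ge0$. Between these points use
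\begin{equation}\label{mono}
R^{(S)}(\lambda^{(S)}+y')\le R^{(S)}(\lambda^{(S)}+y)\le(y'/y)R^{(S)}(\lambda^{(S)}+y'),\qquad0<y\le y'.
\end{equation}
We get $\P(\Xi_S>\ell\mid H^{(S)})\le C^{|S|}e^{-c\ell}$ for all $\ell\ge1$, which gives (i).

(ii) We first show that $s(z)\le3/2$ for $z\ge\lambda_N+\bar\Xi/(\epsilon n)$. The function $s$ is continuous and decreasing above $\lambda_N$, and $s(2+4\epsilon)\le N^{-1}\Tr g(H)\le1+\epsilon$. So it suffices to rule out $s(z)=3/2$ for $\lambda_N+\bar\Xi/(\epsilon n)\le z\le2+4\epsilon$. At such a point, interlacing gives $3/2-\epsilon\le s^{(i)}(z)\le3/2$ for all $i$. At least $(1-\epsilon)N$ indices have $\Xi_i\le\bar\Xi/\epsilon$, and for these
\[
1/R_{ii}(z)=z-Q_i(z)\le(2+4\epsilon)+\epsilon-(\tfrac32-\epsilon)+\tfrac52\epsilon<0.6 .
\]
Hence $s(z)\ge0.99/0.6>3/2$, a contradiction.

At $z=\lambda_N+\ell_S/n$ we now have $s^{(S)}\le s\le3/2$, and so $\|Y_S^*R^{(S)}Y_S\|\le1.525$. Since $z\ge1.99$ and $\|H_{SS}\|\le0.01$, this gives $\|R_{SS}(z)\|\le4$. If $\lambda_N-\lambda^{(S)}>4\ell_S/n$, then \eqref{mono} gives $\|Q_S(\lambda_N)\|\le0.01+\frac54\cdot1.525<\lambda_N$. The matrix $\lambda_N-H$ would then be positive definite, which is absurd.

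(iii) By Wigner's theorem, the expected spectral measure converges to the semicircle law, uniformly over $\mathcal C$. For a fixed function $\varphi$ of bounded variation, $N^{-1}\Tr\varphi(H)$ deviates from its mean by more than $u$ with probability at most $2e^{-c_\varphi u^2N}$, by interlacing and Azuma's inequality. The integral of $g$ against the semicircle law is less than $1$. Also $\P(\|H_{SS}\|>\epsilon)\le C^{|S|}e^{-cn}$ by a net argument. Thus, for small $c_0$ and outside an event of probability $Ce^{-cn}$, we have $\Xi_S\le\epsilon n$, and all conditions in $\cG_S$ hold except possibly $\lambda_N\le2+3\epsilon$. In that case let $z=\max(\lambda^{(S)},2)+\epsilon$. By interlacing, $s^{(S)}(z)\le N^{-1}\Tr g(H)\le1+\epsilon$. So $\|Q_S(z)\|<z$, that is, $\lambda_N<z$. Hence $\lambda_N>2+3\epsilon$ forces $\lambda^{(S)}>2+2\epsilon$.
\end{proof}

\subsection{Link of the tail distribution to a smooth observable}
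Fix the constants $\gamma=c_1\epsilon/8$ and $L=\max(1,8/\gamma)$. For $E\le2+\epsilon$ define
\[
\eta=\frac Ln,\qquad\X=\Tr e^{(H-E)/\eta},\qquad w=\frac\X{1+\X},\qquad\rho=\frac\X{(1+\X)^2},\qquad\cN=\Tr e^{(H-\lambda_N)/\eta}.
\]
Then $\X=\cN e^{(\lambda_N-E)/\eta}$ and $\frac14\min(\X,\X^{-1})\le\rho\le\min(\X,\X^{-1})$. Using also $e^{-y}\le1/(1+y)$ for $y\geq 0$, we get
\begin{equation}\label{link}
\big|\one(\lambda_N>E)-w\big|\le2\rho\cN,\qquad\frac1{4\cN}\le\rho\,e^{|\lambda_N-E|/\eta}\le\cN,\qquad1\le\cN\le\eta\Tr R(\lambda_N+\eta).
\end{equation}
The next lemma transfers the local law to the measure tilted by $\rho$, even when $\E\rho$ is exponentially small.

\begin{lemma}\label{tilt}
Let $H\in\mathcal C$ and $1\le|S|\le c_0n$. Then
\begin{equation}\label{tilt1}
\E\big[\rho\,e^{\gamma\ell_S}\one_{\cG_S}\big]+\E\rho(H^{(S)})\le C^{|S|}(\E\rho+e^{-cn}).
\end{equation}
For indices $i,j,a$, put $\Gamma=1+\sum_{b\in\{i,j,a\}}R_{bb}(\lambda_N+\eta)$. If $W\ge0$ is independent of $H^{(i)}$, then
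\begin{equation}\label{tilt2}
\E[\rho\,\Gamma^6W]\le C\|W\|_2\big(\E\rho(H^{(i)})+e^{-cn}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $Z=\E\rho$, $Z_S=\E\rho(H^{(S)})$ and $Z_*=\max_iZ_i$. By interlacing,
\[
\X(H^{(S)})\le\X(H)\le\X(H^{(S)})+|S|e^{(\lambda_N-E)/\eta}\le\big(1+|S|e^{(\lambda_N-\lambda^{(S)})/\eta}\big)\X(H^{(S)}).
\]
Since $\log\rho$ is a $1$-Lipschitz function of $\log\X$, Lemma \ref{local}(ii) gives
\begin{equation}\label{cost}
\big(\rho(H)/\rho(H^{(S)})\big)^{\pm1}\le2|S|e^{4\ell_S/L}\qquad\text{on }\cG_S.
\end{equation}
If $\lambda^{(S)}>2+2\epsilon$, both weights are at most $e^{-\epsilon/\eta}$. So Lemma \ref{local}(iii) gives
\begin{equation}\label{bad}
\E\big[(\rho(H)+\rho(H^{(S)}))\one_{\cG_S^c}\big]\le Ce^{-cn}.
\end{equation}
By \eqref{cost} and Lemma \ref{local}(i),
\begin{equation}\label{key}
\E\big[\rho\,e^{c_1\Xi_S-4\ell_S/L}\one_{\cG_S}\big]\le C^{|S|}Z_S .
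\end{equation}
Take $S=\{i\}$, for which $\cG_S=\cG$, and average over $i$. Jensen's inequality and the choice of $L$ yield
\[
\E[\rho\,e^{c_1\bar\Xi/2}\one_\cG]\le CZ_*.
\]
We have $2\gamma\ell_S\le(c_1\Xi_S-4\ell_S/L)+c_1\bar\Xi/2$. So this bound, \eqref{key} and the Cauchy--Schwarz inequality give
\begin{equation}\label{key2}
\E[\rho\,e^{\gamma\ell_S}\one_{\cG_S}]\le C^{|S|}(Z_SZ_*)^{1/2}.
\end{equation}
In the other direction, \eqref{cost}, \eqref{bad}, \eqref{key2} and $8/L\le\gamma$ imply
\[
Z_S\le2|S|\,\E[\rho\,e^{4\ell_S/L}\one_{\cG_S}]+Ce^{-cn}\le C^{|S|}Z^{1/2}(Z_SZ_*)^{1/4}+Ce^{-cn}.
\]
Maximizing over singletons gives $Z_*\le C(Z+e^{-cn})$. The same inequality then gives $Z_S\le C^{|S|}(Z+e^{-cn})$. Together with \eqref{key2}, this proves \eqref{tilt1}.

On $\cG$ we have $R_{bb}(\lambda_N+\eta)\le4\ell_b$, by Lemma \ref{local}(ii) and \eqref{mono} applied to $H$. By \eqref{cost} and \eqref{tilt1},
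\[
\E[\rho\Gamma^6W\one_\cG]\le\big(\E\rho\,e^{-4\ell_i/L}W^2\one_\cG\big)^{1/2}\big(\E\rho\,e^{4\ell_i/L}\Gamma^{12}\one_\cG\big)^{1/2}\le C\|W\|_2Z_i^{1/2}(Z+e^{-cn})^{1/2}.
\]
Since $\Gamma\le CN$ and $n\ge N^{3/5}$, the contribution of $\cG^c$ is at most $C\|W\|_2e^{-cn}$, by \eqref{bad}. Taking $W=1$ first shows that $Z\le C(Z_i+e^{-cn})$, and \eqref{tilt2} follows.
\end{proof}

\subsection{Green function comparison}

\begin{theorem}\label{comparison}
Let $H\in\mathcal C$ satisfy \eqref{wigner} with no exceptional entries. For all $E\le2+\epsilon$,
\[
\big|\P(\lambda_N\le E)-\P^G(\lambda_N\le E)\big|+K^4\,\E\rho\le\mathcal R(E):=CK^8\,\E^Ge^{-|\lambda_N-E|/\eta}+Ce^{-cn}.
\]
\end{theorem}

\begin{proof}
Let $F$ be $w$ or $\rho$, viewed as a function of $H$. Let $V_1,\dots,V_p$, $p\le6$, be Hermitian matrices of norm at most $1$ whose nonzero entries have both indices in $\{i,j,a\}$. We claim that
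\begin{equation}\label{deriv}
|D^pF(H)[V_1,\dots,V_p]|\le C\rho\,\Gamma^p .
\end{equation}
Write $\X$ as the Cauchy integral of $e^{(\zeta-E)/\eta}\Tr R(\zeta)$ over the two rays $\zeta=\lambda_N+\eta+re^{\pm3\pi\ii/4}$, $r\ge0$. On these rays $|\zeta-\lambda|\ge(\lambda_N+\eta-\lambda)/\sqrt2$ for every eigenvalue $\lambda$. Thus the entries of $R(\zeta)$ and $\eta R(\zeta)^2$ with indices in $\{i,j,a\}$ are $O(\Gamma)$. A $p$-th derivative of $\Tr R(\zeta)$ is a sum of terms of the form $\Tr R^2V_1RV_2\cdots RV_p$, so it is $O(\Gamma^p/\eta)$. Integrating gives $|D^p\X|\le C\Gamma^pe^{(\lambda_N-E)/\eta}\le C\Gamma^p\X$. The first six derivatives of $w$ and $\rho$ with respect to $\log\X$ are $O(\rho)$. This proves \eqref{deriv}.

For $\tau\in[0,1]$, let $H_\tau$ have independent entries up to symmetry, each with the Wigner law with probability $\tau$ and the Gaussian law otherwise. Then
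\[
\frac{\dd}{\dd\tau}\E F(H_\tau)=\sum_{i\le j}\Big(\E F(H_\tau^{ij,\rm Wigner})-\E F(H_\tau^{ij,\rm Gauss})\Big),
\]
where the superscript prescribes the law of the $(i,j)$ entry. Put $\Theta=\E\rho(H_\tau)+e^{-cn}$ and fix $i\le j$. Every matrix below lies in $\mathcal C$ and has the same minor $H^{(i)}$ as $H_\tau$. Apply \eqref{tilt2} to that matrix and \eqref{tilt1} to $H_\tau$. With \eqref{deriv}, this bounds by $C\Theta$ the expectation of any derivative of $F$ of order $1\le p\le6$, multiplied by a power of order at most four of one variable $X_{ib}$. All Taylor remainders are taken in integral form, so that this bound applies to them.

Expand in $h_{ij}$ around the matrix $H^0$ in which this entry is zero. If $i=j$, the terms of order zero cancel, those of order one have mean zero, and the remainders are $O(\Theta/N)$. If $i<j$, the terms of order at most two cancel by \eqref{wigner}, and the fourth order remainders are $O(\Theta/N^2)$. The third order terms are combinations, with coefficients $O(N^{-3/2})$, of the quantities $\E T(H^0)$. Here $T=D^3F[V_1,V_2,V_3]$, and the $V_r$ are supported on the entries $(i,j)$ and $(j,i)$.

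Let $J$ be the diagonal matrix with $-1$ at position $i$ and $1$ elsewhere. Since $F(JHJ)=F(H)$ and $JV_rJ=-V_r$, we have $T(JHJ)=-T(H)$. Therefore
\[
2\,\E T(H^0)=\E T(H^0)-\E T(JH^0J).
\]
Pass from $H^0$ to $JH^0J$ by changing the signs of the entries $h_{ia}$, $a\ne i,j$, one at a time. At each step expand around $h_{ia}=0$. The terms of order zero and two cancel, and the terms of order one have mean zero. The remainders involve sixth derivatives of $F$ and are $O(N^{-3/2}\Theta)$. So $\E T(H^0)=O(N^{-1/2}\Theta)$, and the third order terms are $O(\Theta/N^2)$ as well. Summing over $i\le j$,
\[
\Big|\frac{\dd}{\dd\tau}\E F(H_\tau)\Big|\le C\big(\E\rho(H_\tau)+e^{-cn}\big),\qquad F\in\{w,\rho\}.
\]
Gronwall's lemma with $F=\rho$ gives $\E\rho(H_\tau)\le C(\E^G\rho+e^{-cn})$. Taking $F=w$ gives the same bound for $|\E w-\E^Gw|$.

By \eqref{link} and Lemma \ref{tilt}, both ensembles satisfy $\E[\rho\cN]\le CK^4(\E\rho+e^{-cn})$. By \eqref{link} again, the left side in the theorem is at most $CK^4(\E^G\rho+e^{-cn})$. Finally,
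\[
(\E^G\rho)^2\le\E^G[\rho\cN]\,\E^G[\rho/\cN]\le CK^4(\E^G\rho+e^{-cn})\,\E^Ge^{-|\lambda_N-E|/\eta}.
\]
Hence $\E^G\rho\le CK^4\,\E^Ge^{-|\lambda_N-E|/\eta}+Ce^{-cn}$, which completes the proof.
\end{proof}

Since $\P^G(\lambda_N>2+\epsilon/2)\le Ce^{-cN}$, the case $E=2+\epsilon$ gives
\begin{equation}\label{norm}
\P(\lambda_N>2+\epsilon)\le Ce^{-cn}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Here $K$ is fixed and $\eta=O(1/N)$. In the stated ranges, with $c$ small, we have $\Lambda\eta\le1/2$ in Lemma \ref{gauss}(ii). By \eqref{LR}, the term $e^{-cn}$ in $\mathcal R(E)$ is at most $P/N$. So $\mathcal R(E)=O(\Lambda P/N)$, and Theorem \ref{comparison} gives \eqref{right} and \eqref{left}. \qed

\subsection{Proof of Theorem \ref{heavy}}
We may assume that $\omega$ is small, in terms of $\alpha$ if applicable. Call an entry \emph{large} if $|X_{ij}|>b:=N^{\omega/20}$. By \eqref{mom}, this has probability $O(N^{-D})$ for every $D$. Let $S$ be the set of all indices of large entries. Then $\P(S\ne\emptyset)=O(N^{-D})$, and $\E C^{|S|}\le2$ for every fixed $C$ and large $N$.

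Replace each large entry by an independent sample from its law conditioned on $|X_{ij}|\le b$. The resulting matrix $\widehat H$ is independent of $S$. The difference $\Delta=H-\widehat H$ is supported on $S\times S$, and
\begin{equation}\label{Delta}
\|\Delta\|^2\le\frac4N\sum_{i,j}|X_{ij}|^2\one(|X_{ij}|>b).
\end{equation}
The first two moments of the entries have changed by $O(N^{-D})$. An affine normalization of each entry therefore produces a Wigner matrix $\wt H\in\mathcal C$, independent of $S$, with $K=3b$ and $\|\wt H-\widehat H\|\le N^{-10}$. Let $\wt\lambda$ and $\lambda'$ be the largest eigenvalues of $\wt H$ and $\wt H+\Delta$. Then $|\lambda'-\lambda_N|\le N^{-10}$. A shift of $E$ by $N^{-10}$ changes $\P^G(\lambda_N\le E)$ by $O(\mathcal R(E))$, and changes $\mathcal R(E)$ by a bounded factor. So it suffices to study $\lambda'$.

Fix a value of $S$ with $1\le|S|\le c_0n$, and let $\cG_S,\ell_S,\rho,\cN$ refer to $\wt H$. The matrices $\wt H$ and $\wt H+\Delta$ share the minor $\wt H^{(S)}$. So Lemma \ref{local}(ii) gives $\lambda'\ge\wt\lambda-4\ell_S/n$ on $\cG_S$. If moreover $\|\Delta\|<1/4$, the bound $\|R_{SS}\|\le4$ gives $\lambda'\le\wt\lambda+\ell_S/n$. On $\cG_S$ we also have $\cN\le CK^4\ell_S$, by \eqref{link} and the bound on $s$. Thus \eqref{link} and \eqref{tilt1} yield
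\[
\P\big(\cG_S,\ |\wt\lambda-E|\le4\ell_S/n\big)\le4\,\E\big[\rho\cN e^{4\ell_S/L}\one_{\cG_S}\big]\le C^{|S|}K^4(\E\rho+e^{-cn})\le C^{|S|}\mathcal R(E).
\]
Also $\P(\cG_S^c)\le Ce^{-cn}$ by Lemma \ref{local}(iii) and \eqref{norm}, and $\P(|S|>c_0n)\le2e^{-c_0n}$. Averaging over $S$, we obtain
\begin{gather*}
\P(S=\emptyset)\,\P(\wt\lambda\le E)\le\P(\lambda'\le E)\le\P(\wt\lambda\le E)+C\mathcal R(E),\\
\P(\lambda'>E)\le\P(\wt\lambda>E)+C\mathcal R(E)+\P(\|\Delta\|\ge1/4).
\end{gather*}
In all the ranges of Theorem \ref{heavy}, Lemma \ref{gauss}(ii) and \eqref{LR} give $\mathcal R(E)\le CK^{12}\Lambda P/N\le CN^{-1+\omega}\Lambda P$. So the first line and Theorem \ref{comparison} prove \eqref{left2}, and also the lower bound in \eqref{right2}.

For the upper bound in \eqref{right2} it remains to show $\P(\|\Delta\|\ge1/4)\le P/N$. For $x\le M(\log N)^{2/3}$ this follows from \eqref{LR} and $\P(S\ne\emptyset)=O(N^{-D})$. Under \eqref{tailcond}, put $\Sigma=\sum_{i\le j}|X_{ij}|^\alpha\one(|X_{ij}|>b)$. Then $\E e^{c\Sigma}\le2$. By \eqref{Delta} and $\alpha\le2$, the event $\|\Delta\|\ge1/4$ forces $\Sigma\ge cN^{\alpha/2}$. Its probability is thus at most $2e^{-cN^{\alpha/2}}$. By \eqref{LR}, this is at most $P/N$ for $x\le c'N^{\alpha/3}$ with $c'$ small. \qed

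\section{Proof of Theorem \ref{deep}}

By \eqref{explicit} the theorem holds for $x\le cN^{1/6}$. It is therefore enough to prove, for every sequence $t=t_N\to0$ with $t\ge cN^{-1/2}$ and every sequence of Wigner matrices satisfying \eqref{tailcond} with $\alpha=2$ and fixed $K$, that
\begin{equation}\label{goal}
\limsup_{N\to\infty}\frac1{N^2t^3}\log\P(\lambda_N\le2-t)\le-\frac\beta{24}.
\end{equation}
The model for the argument is the short Gaussian computation \eqref{gaussloop} in the Appendix. We replace its hard wall by a soft one.

In this section $\epsilon>0$ is a small parameter. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $E\in[2-t,2]$ set
\[
f(y)=\epsilon^{-2}t^{3/2}\chi\Big(\frac{y-E}{\epsilon t}\Big),\qquad Z(E)=\E e^{-N\Tr f(H)},\qquad\dd\Q=Z(E)^{-1}e^{-N\Tr f(H)}\dd\P .
\]
Also put $k=Nt^{3/2}\ge cN^{1/4}$, $\zeta_0=E+\ii t$ and $\Upsilon=\sqrt t+|\Im s(\zeta_0)|$.

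\begin{proposition}\label{loop}
For fixed $\epsilon$, uniformly in $E\in[2-t,2]$ and in $\zeta$ with $|\zeta-E|\le2t$ and $\Im\zeta\ge\epsilon t$,
\[
\E_\Q\Big[1-\zeta s(\zeta)+s(\zeta)^2-\frac2{\beta N}\Tr f'(H)R(\zeta)\Big]=o\big(\E_\Q\Upsilon^2\big).
\]
\end{proposition}

\subsection{Laplace transform of a quadratic form}
We use the following observation twice. If $U,U'$ are centered, $p\ge4$, and $\log\E e^{2U}$ and $\log\E e^{\pm pU'}$ are $O(\sigma^2)$, then
\begin{equation}\label{perturb}
\log\E e^{U+U'}=\log\E e^U+O(\sigma^2/p).
\end{equation}
Indeed, $v\mapsto\log\E e^{U+vU'}$ is convex, nonnegative and $O(\sigma^2)$ on $|v|\le p/2$, by the inequalities of Jensen and Cauchy--Schwarz.

\begin{lemma}\label{quad}
Let $X$ have independent coordinates satisfying the assumptions on the off-diagonal $X_{ij}$. Let $B$ be Hermitian, and real if $\beta=1$. Suppose that $\|B\|\le\delta$, $\Tr B^2\le\sigma^2$ and $\sum_aB_{aa}^2\le\delta\sigma^2$, where $\delta$ is small in terms of $K$. Then
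\[
\log\E e^{X^*BX-\Tr B}=\beta^{-1}\Tr B^2+O(\sqrt\delta\,\sigma^2).
\]
\end{lemma}

\begin{proof}
By \eqref{HW}, $\log\E e^{X^*AX-\Tr A}\le C\|A\|_{\HS}^2$ for Hermitian $A$ with $\|A\|\le c$. So \eqref{perturb} with $p=\delta^{-1/2}$ removes the diagonal of $B$. Assume from now on that $B_{aa}=0$ and $\|B\|\le2\delta$.

Put $y=BX$ and $\psi(\theta)=\log\E e^{\theta X^*BX}$, and let $\E_\theta$ refer to the measure tilted by $e^{\theta X^*BX}$, $0\le\theta\le1$. Given the other coordinates, the law of $X_a$ is tilted by $e^{2\theta\Re(\bar X_ay_a)}$. The log-Laplace transform of $X_a$ is convex and at most quadratic, and its Hessian at zero is $\beta^{-1}I$. So the conditional mean of $X_a$ is $2\theta y_a/\beta+O(\min(|y_a|^2,|y_a|))$. Consequently
\begin{equation}\label{stein}
\psi'(\theta)=\frac{2\theta}\beta\E_\theta\|y\|^2+O\big(\sqrt\delta\,\E_\theta\|y\|^2+\E_\theta V(X)\big),\qquad V(X):=\sum_a\big(|y_a|-\sqrt\delta\big)_+^2 .
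\end{equation}
The relative entropy of the tilted measure is at most $\psi(2\theta)\le C\sigma^2$. Hence, for any random variable $U$,
\begin{equation}\label{entropy}
\E_\theta U\le\delta\big(C\sigma^2+\log\E e^{U/\delta}\big).
\end{equation}
With $U=\pm(\|y\|^2-\Tr B^2)$ this gives $\E_\theta\|y\|^2=\Tr B^2+O(\delta\sigma^2)$.

The function $V$ is convex. By symmetrization and contraction \cite[Lemma 4.6]{LT91}, $X$ is dominated in the convex order by $CG$, where $G$ is a standard real or complex Gaussian vector. Let $\Psi(G)=V(CG)/\delta$. Then $\E\Psi\le C\delta^{-2}\sum_a(B^2)_{aa}^2\le C\sigma^2$ and $|\nabla\Psi|^2\le C\|BG\|^2$. The Maurey--Pisier inequality $\E e^{\Psi-\E\Psi}\le\E e^{C|\nabla\Psi|^2}$ \cite[Theorem 2.2]{P86} therefore gives $\log\E e^{V(X)/\delta}\le C\sigma^2$. By \eqref{entropy}, $\E_\theta V\le C\delta\sigma^2$. Integrating \eqref{stein} over $[0,1]$ completes the proof.
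\end{proof}

\subsection{Proof of Proposition \ref{loop}}
In this subsection constants may depend on $\epsilon$.

\emph{Step 1: a weak local law under $\Q$.} By interlacing, $0\le N\Tr f(H)-N\Tr f(H^{(S)})\le C|S|k$. So if $|S|\le2$ and an event has conditional $\P$-probability at most $q$ given $H^{(S)}$, then its $\Q$-probability is at most $e^{Ck}q$.

Let $\zeta=E+\ii y$ with $t\le y\le10$, and put $\cZ_i=Q_i-s^{(i)}$. By \eqref{HW} and $\|R^{(i)}\|_{\HS}^2=N|\Im s^{(i)}|/y$, the bound $|\cZ_i|\le t^{1/5}(1+|s^{(i)}|)$ fails with conditional probability at most $Ce^{-ckt^{-1/10}}$. Take a union bound over $i$ and over a grid in $y$ of polynomial size, and use $|s-s^{(i)}|\le C/(Nt)$. We find that, with $\Q$-probability at least $1-e^{-2k}$,
\[
|Q_i-s|\le Ct^{1/5}(1+|s|)\qquad\text{for all $i$ and all }y\in[t,10].
\]
Let $m$ be the root of $m^2-\zeta m+1=0$ with $|m|<1$. At $y=10$ we have $|s-m|\le1/5$. As long as $|s-m|\le1/4$, we have $|\zeta-s|\ge3/4$ and $R_{ii}=(\zeta-s)^{-1}+O(t^{1/5})$. Averaging over $i$ gives $|s-m||s-1/m|\le Ct^{1/5}$. Comparing imaginary parts shows $|s-1/m|\ge y$, while $|m-1/m|\le C\sqrt y$. Thus $|s-m|\le C|s-1/m|^{1/2}$, and so $|s-m|^3\le Ct^{1/5}$. By continuity this holds down to $y=t$.

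The same argument applies to each minor $H^{(i)}$. Since $m(\zeta_0)\to1$, there is a deterministic $\delta=o(1)$ such that, with $\Q$-probability at least $1-e^{-k}$,
\begin{equation}\label{weak}
\max_a|R_{aa}(\zeta_0)-1|\le\delta,\qquad\max_{i}\max_{a\ne i}|R^{(i)}_{aa}(\zeta_0)-1|\le\delta .
\end{equation}
For $\zeta$ in the upper half plane with $|\zeta-E|\le2t$, put $r=t/\Im\zeta$. For real $y$, and for the Stieltjes transform $u$ of any probability measure,
\begin{equation}\label{move}
|\zeta-y|^{-1}\le Cr|\zeta_0-y|^{-1},\qquad|u(\zeta)-u(\zeta_0)|\le Cr|\Im u(\zeta_0)|.
\end{equation}

\emph{Step 2: the tilt of one row.} Fix $i$ and condition on a minor $M=H^{(i)}$ that satisfies its part of \eqref{weak}. In Steps 2 and 3, $\E$ and $\|\cdot\|_p$ refer to the untilted law of the $i$-th row. Write $X=\sqrt NY_i$, $\cZ=\cZ_i$, and
\[
\Upsilon_i=\sqrt t+|\Im s^{(i)}(\zeta_0)|=o(1),\qquad\sigma^2=Nt^2\Upsilon_i,\qquad\Phi=N\Tr f(H)-N\Tr f(M).
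\]
Under $\Q$, the row has conditional density proportional to $e^{-\Phi}$. Note that $t/\sigma^2\le1/k\to0$. By \eqref{HW} and \eqref{move}, for $p\ge1$,
\begin{equation}\label{Zmom}
\|\cZ(\zeta)\|_p\le Cr\Big(\sqrt{\frac{p\Upsilon_i}{Nt}}+\frac p{Nt}\Big),\qquad\big\|\min(|\cZ|,|\cZ|^2)\big\|_p\le Cr^2\frac p{Nt}.
\end{equation}
The second bound follows from the first, using $|\cZ|^2$ if $p\le Nt$ and $|\cZ|$ otherwise.

On the upper half plane define
\[
\wt f(a+\ii b)=\chi(2-2b/t)\sum_{j=0}^2\frac{(-1)^jb^{2j+1}}{(2j+1)!}f^{(2j+1)}(a),
\]
and let $\nu$ be the signed measure with density $-\pi^{-1}\nabla^2\wt f$. This density is $O(t^{-1/2}r^{-5})$ and is supported in $|\zeta-E|\le2t$. So $\int r^4\,\dd|\nu|\le Ct^{3/2}$. On the real line $\wt f=0$ and $\partial_b\wt f=f'$, so Green's formula gives
\[
f'(y)=\int\Im\frac1{y-\zeta}\,\nu(\dd\zeta),\qquad f(y)=\int\arg(\zeta-y)\,\nu(\dd\zeta).
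\]
Let $v=\zeta-Q_i=\det(\zeta-H)/\det(\zeta-M)$ and $v_0=\zeta-s^{(i)}=v+\cZ$. Both lie in the upper half plane, and by interlacing $\Phi=N\int\arg v\,\dd\nu$. Put $\varrho=\arg v-\arg v_0+\Im\cZ$. Then, with $B=f'(M)$,
\begin{equation}\label{Phi}
\Phi=N\int\arg v_0\,\dd\nu+(X^*BX-\Tr B)+\mathcal E,\qquad\mathcal E:=N\int\varrho\,\dd\nu .
\end{equation}
The function $1/v_0$ is the Stieltjes transform of a probability measure. So \eqref{weak} and \eqref{move} give $|1/v_0-1|\le C\delta r$, where we enlarge $\delta=o(1)$ if needed. Expand $\log(1-\cZ/v_0)$ when $|\cZ|\le|v_0|/2$, and use $|\arg v-\arg v_0|\le\pi$ otherwise. This gives
\[
|\varrho|\le Cr^2\big(\delta|\cZ|+\min(|\cZ|,|\cZ|^2)\big).
\]
By \eqref{Zmom}, $\|\mathcal E\|_p\le C(\delta\sigma\sqrt p+\sqrt t\,p)$ for all $p\ge1$. Therefore
\begin{equation}\label{Emom}
\log\E e^{\theta(\mathcal E-\E\mathcal E)}\le C\theta^2(\delta^2\sigma^2+t)=\theta^2o(\sigma^2),\qquad|\theta|\le c/\sqrt t .
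\end{equation}

\emph{Step 3: the response to the tilt.} Now let $\Im\zeta\ge\epsilon t$, so that $r=O(1)$. For a real phase $\phi$ put
\[
U=k\Re(e^{\ii\phi}\cZ)=X^*AX-\Tr A+kh_{ii}\cos\phi,\qquad A=\tfrac12t^{3/2}\big(e^{\ii\phi}R^{(i)}+e^{-\ii\phi}R^{(i)*}\big).
\]
We have $0\le f'(y)\le Ct^{5/2}|y-\zeta_0|^{-2}$. With \eqref{weak} and \eqref{move}, this gives
\[
\|A\|+\|B\|\le C\sqrt t,\qquad\Tr A^2+\Tr B^2\le C\sigma^2,\qquad\sum_a(A_{aa}^2+B_{aa}^2)\le CNt^3\le C\sqrt t\,\sigma^2 .
\]
Also $\log\E e^{\theta kh_{ii}}\le C\theta^2Nt^3=\theta^2o(\sigma^2)$. We apply Lemma \ref{quad} to $\theta A-B$, and use \eqref{perturb} with $p\to\infty$ slowly to discard $\mathcal E$ and $h_{ii}$. Uniformly in $|\theta|\le1$,
\[
\log\E e^{-(\Phi-\E\Phi)+\theta U}=\beta^{-1}\Tr(\theta A-B)^2+o(\sigma^2).
\]
The left side is convex in $\theta$. So its derivative at zero, which is $\E_\Q[U\mid M]$, equals $-\frac2\beta\Tr AB+o(\sigma^2)$. Since $\sigma^2/k\le\Upsilon_i^2$, we conclude that
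\begin{equation}\label{response}
\E_\Q[\cZ\mid M]=-\frac2{\beta N}\Tr f'(M)R^{(i)}+o(\Upsilon_i^2)=O(\Upsilon_i^2).
\end{equation}
By \eqref{Phi}, \eqref{Emom} and \eqref{HW}, the conditional density of the row has $L^2$ norm at most $e^{C\sigma^2}$. By interpolation, its $L^{p/(p-1)}$ norm is bounded for $p=2+\sigma^2$. H\"older's inequality, \eqref{Zmom} and $1/(Nt)\le Ct$ now give
\begin{equation}\label{second}
\E_\Q[|\cZ|^2\mid M]\le C\|\cZ\|_{2p}^2\le C\Big(\frac{\Upsilon_i}{Nt}+t\Upsilon_i^2+\frac1{(Nt)^2}\Big)=o(\Upsilon_i^2).
\end{equation}

\emph{Step 4: conclusion.} Averaging the identity $R_{ii}(\zeta-Q_i)=1$ over $i$ gives
\[
1-\zeta s+s^2=\frac1N\sum_iR_{ii}\big(s-s^{(i)}-\cZ_i\big).
\]
The complement of \eqref{weak} contributes $o(t)$ to all the expectations below. Indeed, resolvents are polynomially bounded, and for any minor the row density is at most $e^{Ck}$. Hence $\E_\Q|\cZ_i|^4\le N^C$, by H\"older's inequality with exponent $k$. On \eqref{weak} we have $R_{ii}=1+o(1)$, and
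\[
|s-s^{(i)}|=\frac{|(R^2)_{ii}|}{N|R_{ii}|}\le\frac{C|\Im R_{ii}|}{Nt}=o(t),\qquad R_{ii}\cZ_i=\frac{\cZ_i}{v_0}+O(|\cZ_i|^2).
\]
Here $v_0=1+o(1)$ depends only on the minor. We insert \eqref{response} and \eqref{second}. By interlacing, replacing $M$ by $H$ in \eqref{response} costs $O(1/(N\sqrt t))=o(t)$, and $\Upsilon_i=(1+o(1))\Upsilon$. Since $t\le\Upsilon^2$, the proposition follows. \qed

\subsection{Proof of \eqref{goal}}
Fix $\vartheta\in(0,1)$. The constants $C_\vartheta$ below depend only on $\vartheta$, and $\epsilon$ is small in terms of $\vartheta$. The function $Z$ is nondecreasing, $Z\le1$, and
\[
\P(\lambda_N\le2-t)\le Z(2-t),\qquad\partial_E\log Z=\frac\beta2N^2\Pi,\qquad\Pi:=\frac2{\beta N}\E_\Q\Tr f'(H).
\]
We may assume $Z(2-t)\ge e^{-N^2t^3}$, since otherwise there is nothing to prove. Let $E\in[2-t,2-\vartheta t]$, and put $a=(2-E)/2$ and $\zeta_j=E+ja+\ii\epsilon t$ for $j=1,2$.

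We have $\Q(N\Tr f(H)>2N^2t^3)\le e^{-N^2t^3}$. Outside this negligible event, at most $2\epsilon^2k$ eigenvalues exceed $E+\epsilon t$. They contribute at most $2\epsilon\sqrt t$ to each of $s(\zeta_0),s(\zeta_1),s(\zeta_2)$. For $y\le E+\epsilon t$,
\[
\Big|\Im\frac1{\zeta_j-y}\Big|\le\frac{C_\vartheta\epsilon t}{|\zeta_0-y|^2},\qquad\frac t{|\zeta_0-y|^2}\le C_\vartheta\Re\Big(\frac1{\zeta_1-y}-\frac1{\zeta_2-y}\Big).
\]
Therefore
\begin{equation}\label{Ups}
|\Im s(\zeta_j)|\le C_\vartheta\epsilon\Upsilon,\qquad\Upsilon\le C_\vartheta\big(\sqrt t+|\Re s(\zeta_1)-\Re s(\zeta_2)|\big).
\end{equation}
Write $1-\zeta s+s^2=(s-\zeta/2)^2-(\zeta^2/4-1)$, and note that $\Re(\zeta_j^2/4-1)=(j-2)a+O(t^2)$. Taking real parts in Proposition \ref{loop} and using \eqref{Ups}, we get for large $N$
\begin{equation}\label{square}
0\le\E_\Q\big(\Re s(\zeta_j)-\Re\zeta_j/2\big)^2\le(j-2)a+\frac\Pi{ja-\epsilon t}+C_\vartheta\epsilon^2\,\E_\Q\Upsilon^2 .
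\end{equation}
Suppose that $\Pi\le t^2$. Then \eqref{Ups} and \eqref{square} give $\E_\Q\Upsilon^2\le C_\vartheta t+C_\vartheta\epsilon^2\E_\Q\Upsilon^2$, and so $\E_\Q\Upsilon^2\le C_\vartheta t$. Now \eqref{square} with $j=1$ yields
\[
\Pi\ge a^2-C_\vartheta\epsilon t^2=(2-E)^2/4-C_\vartheta\epsilon t^2 .
\]
This also holds, trivially, if $\Pi>t^2$. Integrating over $E\in[2-t,2-\vartheta t]$,
\[
\log Z(2-t)\le-\beta N^2t^3\Big(\frac{1-\vartheta^3}{24}-C_\vartheta\epsilon\Big).
\]
Letting $N\to\infty$, then $\epsilon\to0$, then $\vartheta\to0$ proves \eqref{goal}, and hence Theorem \ref{deep}. \qed

\section{Appendix: Proof of Lemma \ref{gauss}}

(i) For the GUE, the right-tail bound follows from \eqref{EKS} and $\sqrt{y^2-4}\ge2\sqrt{y-2}$. For the GOE we use the superposition identity of Forrester and Rains \cite{FR01}, as in \cite{L09}. Merge the spectra of two independent GOE matrices of sizes $N$ and $N+1$, both with off-diagonal variance $1/N$. Then the even-numbered points are distributed as the GUE spectrum. If both matrices have an eigenvalue above $E$, the second largest merged point exceeds $E$. By interlacing, it follows that $\P^{\rm GOE}(\lambda_N>E)^2\le\P^{\rm GUE}(\lambda_N>E)$, which gives the claim.

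For the left tail, let $F(E)=\P^G(\lambda_N\le E)$ and let $\E_E$ be the expectation conditioned on $\lambda_N\le E$. Translating the eigenvalues gives $(\log F)'(E)=-\frac{\beta N}2\E_E\sum_j\lambda_j$. For real $z>E$, integrate by parts with the vector field whose $j$-th component is $(z-\lambda_j)^{-1}-(z-E)^{-1}$. It vanishes at the wall, so we obtain the loop equation
\begin{equation}\label{gaussloop}
\frac{(\log F)'(E)}{z-E}=\E_E\Big[\frac\beta2N^2\big(1-zs(z)+s(z)^2\big)+\Big(1-\frac\beta2\Big)\Tr R(z)^2\Big]\ge\frac\beta2N^2\Big(1-\frac{z^2}4\Big).
\end{equation}
With $E=2-u$ and $z=2-u/2$, this reads $(\log F)'(2-u)\ge\frac\beta8N^2u^2(1-u/8)$. Integrate over $0\le u\le xN^{-2/3}$ and use $F(2)\le1$.

(ii) The joint density of the ordered eigenvalues is log-concave. By Pr\'ekopa's theorem, so are the density $p$ of $\lambda_N$ and the functions $F$ and $T=1-F$; compare \cite{BK}. Consider the right tail and put $d=xN^{-2/3}$. The ratio $p/T$ is nondecreasing. So for $y\le E+d$, \eqref{LR} gives
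\[
\frac{p(y)}{T(y)}\le\frac{-\log T(E+2d)}d\le\Lambda .
\]
Hence $p(y)\le\Lambda Pe^{\Lambda(E-y)_+}$ for $y\le E+d$. The regions $y\le E$, $E<y\le E+d$ and $y>E+d$ thus contribute at most $2\Lambda\eta P$, $\Lambda\eta P$ and $e^{-d/\eta}P\le\Lambda\eta P$ to $\E^Ge^{-|\lambda_N-E|/\eta}$. The left tail is treated in the same way, using $p/F$ and the second bound in \eqref{LR}. \qed

\end{document}
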